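\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RC}{\operatorname{RC}}
\newcommand{\RCb}{\overline{\RC}}
\newcommand{\gammarc}{\gamma_{\operatorname{rc}}}
\newcommand{\sigmarc}{\sigma_{\operatorname{rc}}}
\newcommand{\ft}{\tilde f}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Affine crystals and rigged configurations: a short proof]
{A short proof of the affine crystal isomorphism for rigged configurations of type $D_n^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Okado, Sakamoto and Schilling defined affine Kashiwara operators on the rigged configurations of a
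Kirillov--Reshetikhin crystal $B^{r,s}$ of type $D_n^{(1)}$, and proved that the resulting crystal is isomorphic
to $B^{r,s}$. We give a short proof for all $r$ and $s$. It rests on one identity: when the riggings of all
long strings are shifted by a suitable weight, a lowering operator adds a box, lowers that weight by a
simple root, and changes nothing else.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rigged configurations arose from the Bethe Ansatz in work of Kerov, Kirillov and Reshetikhin~\cite{KKR}.
In type $A$ they label the highest weight elements of tensor products of Kirillov--Reshetikhin (KR)
crystals~\cite{KSS}. Schilling~\cite{S06} defined the classical Kashiwara operators on them in all simply-laced
types, and the operators $e_0,f_0$ of type $A$ were treated in~\cite{S06,SW}. For a single KR crystal $B^{r,s}$ of
type $D_n^{(1)}$, the affine structure was found by Okado, Sakamoto and Schilling~\cite{OSS13}. Schilling and
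Scrimshaw~\cite{SS} carried it over to types $B_n^{(1)}$ and $A_{2n-1}^{(2)}$ by embedding these into type $D_n^{(1)}$.

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{OSS13}, which is
Theorem~\ref{theorem.main} below. The operators $e_0,f_0$ on $B^{r,s}$ are determined by an involution on
$\pm$-diagrams, which label the $\{2,\ldots,n\}$-highest weight elements. The content of the theorem is that the
rigged configuration of a $\pm$-diagram is the sum of explicit rigged configurations attached to its columns.

The element labelled by a $\pm$-diagram is built by a recursion that changes one column at a time and applies a word
in the lowering operators. The proof in~\cite{OSS13} runs this recursion backwards. For three kinds of column
change it lists thirteen conditions in all on lengths and riggings, and uses them to follow the raising operators
through each word. We use the same recursion, but we do not have to follow the riggings. Every word in the recursion is a
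path in the crystal of the vector representation, ending at its lowest weight. If the current weight of the path is
used to shift the riggings of the long strings, then the unshifted riggings stay constant along the path
(Lemma~\ref{lemma.shift}). The lemma also says which string each operator selects. All three column
changes thus become one computation, which involves no vacancy numbers. The nonzero riggings in the formula
of~\cite{OSS13} are explained as well: they are the shifts at the two ends of the path.

We remark that the effect of consecutive lowering operators on rigged configurations was computed in type $A$ by
Hong and Lee~\cite{HL} and by Tian~\cite{T}. Selecting strings of monotone lengths along a path in the vector
representation is the principle of the algorithm $\delta$ of~\cite{OSS03}, and our shift is modelled on the change
of vacancy numbers in~\cite{S06}. We do not know an earlier statement of Lemma~\ref{lemma.shift}.

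From the literature we use the combinatorial model of $B^{r,s}$~\cite{FOS,OS,S08} and the classical crystal
structure on rigged configurations~\cite{S06}. From~\cite{OSS13} we take only the definitions of the maps in the
theorem. The general bijection between rigged configurations and tensor products~\cite{OSSS,Sak} is not needed.

Section~\ref{section.crystals} recalls the model of $B^{r,s}$. Section~\ref{section.rc} recalls rigged
configurations and establishes the classical isomorphism. The new argument is in Section~\ref{section.affine}.

\section{Background on crystals}
\label{section.crystals}

In this section we fix notation and state the known description of $B^{r,s}$.

\subsection{Notation}

Fix $n\ge4$, $1\le r\le n$ and $s\ge1$. The nodes of the Dynkin diagram of $D_n$ are $1,\ldots,n$. In an orthonormal
basis $\ep_1,\ldots,\ep_n$ for the form $(\cdot|\cdot)$, the simple roots are $\alpha_a=\ep_a-\ep_{a+1}$ for $a<n$
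and $\alpha_n=\ep_{n-1}+\ep_n$. The fundamental weights are denoted by $\varpi_a$, so that
$\varpi_a=\ep_1+\cdots+\ep_a$ for $a\le n-2$, and we put $\varpi_0=0$. We write $B(\Lambda)$ for the $D_n$-crystal
of highest weight $\Lambda$ and $u_\Lambda$ for its highest weight element. An element is
\textbf{$\{2,\ldots,n\}$-highest} if $e_2,\ldots,e_n$ all annihilate it. The symbol $\chi(S)$ is $1$ or $0$ according
as $S$ holds or not.

The crystal $B(\varpi_1)$ contains the following path, written in terms of weights:
\begin{equation}\label{equation.path}
 \ep_1\xrightarrow{\,1\,}\ep_2\xrightarrow{\,2\,}\cdots\xrightarrow{n-2}\ep_{n-1}
 \xrightarrow{\,n\,}-\ep_n\xrightarrow{n-1}-\ep_{n-1}\xrightarrow{n-2}\cdots
 \xrightarrow{\,2\,}-\ep_2\xrightarrow{\,1\,}-\ep_1 .
\end{equation}
Each arrow $w\xrightarrow{a}w'$ satisfies $(w|\alpha_a)=1$ and $w'=w-\alpha_a$.

\subsection{$\pm$-diagrams}
\label{section.pm}

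Let $r\le n-2$ and $H=\{x\mid 0\le x\le r,\ x\equiv r \bmod 2\}$. As a $D_n$-crystal,
\begin{equation}\label{equation.decomposition}
 B^{r,s}\cong\bigoplus B(\varpi_{x_1}+\cdots+\varpi_{x_s}),
\end{equation}
where the sum is over all $x_1\le\cdots\le x_s$ in $H$; see~\cite{FOS,S08}. Regard each of these highest weights
$\Lambda$ as a partition with $s$ columns, of heights $x_1,\ldots,x_s$. A \textbf{$\pm$-diagram} of outer shape
$\Lambda$ is a chain of partitions $\lambda\subset\mu\subset\Lambda$ in which $\mu/\lambda$ and $\Lambda/\mu$ are
horizontal strips. The first strip is filled with $+$ and the second with $-$.

A $\pm$-diagram is determined by the multiset of its $s$ columns. We write $\circ_x$, $+_x$, $-_x$, $\pm_x$ for a
column of height $x\in H$ with no sign, only $+$, only $-$, or both signs. There are two exceptions:
\emph{the column of height $0$ is written $+_0$, and the column of height $1$ containing $-$ is written $\pm_1$.}

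By \cite[Section 4.2]{S08} and \cite[Section 3.2]{FOS}, the following recursion defines a bijection $\gamma$ from the
$\pm$-diagrams to the $\{2,\ldots,n\}$-highest elements of $B^{r,s}$. If all columns of $P$ are of the form $+_x$,
then $\gamma(P)=u_\Lambda$. Otherwise one of two cases occurs.
\begin{enumerate}
\item[\textbf{Case 1:}] $P$ has a column $\circ_h$ or $-_{h+1}$. Take $h\ge1$ minimal, and obtain $P'$ by replacing one
such column by $+_h$ or $\pm_{h+1}$, respectively. Then
\[
 \gamma(P)=f_1f_2\cdots f_h\,\gamma(P').
\]
\item[\textbf{Case 2:}] $P$ has no such column. Take $h$ maximal such that $P$ has a column $\pm_h$, and obtain $P'$ by
replacing one such column by $+_h$. Then
\[
 \gamma(P)=f_1f_2\cdots f_{n-1}f_nf_{n-2}\cdots f_h\,\gamma(P').
\]
\end{enumerate}
Read from right to left, each of these two words is the part of~\eqref{equation.path} from $w_0$ to $-\ep_1$, where
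\begin{equation}\label{equation.w0}
 w_0=-\ep_{h+1}\ \text{ in Case 1},\qquad w_0=\ep_h\ \text{ in Case 2}.
\end{equation}

\subsection{The affine operators}
\label{section.sigma}

On $B^{r,s}$ one has
\begin{equation}\label{equation.affine}
 e_0=\sigma\circ e_1\circ\sigma,\qquad f_0=\sigma\circ f_1\circ\sigma,
\end{equation}
where $\sigma$ is an involution that commutes with $e_a,f_a$ for $a\ge2$. It is therefore determined by the following
values on $\{2,\ldots,n\}$-highest elements.

For $r\le n-2$ we have $\sigma(\gamma(P))=\gamma(\mathfrak S(P))$; see~\cite{OS,S08}. For each $x\ge1$, the involution
$\mathfrak S$ exchanges the numbers of columns of height $x$ containing only $+$ and only $-$. For $2\le x\le r$, it
exchanges the number of columns of height $x$ containing both signs with the number of columns of height $x-2$
containing no sign. The form of $\mathfrak S$ plays no role in the proof.

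For $r=n-1,n$ we have $B^{r,s}\cong B(s\varpi_r)$ as a $D_n$-crystal. Its $\{2,\ldots,n\}$-highest elements are
$t^r_0,\ldots,t^r_s$, where $t^r_j$ has weight $s\varpi_r-j(\alpha_1+\cdots+\alpha_{n-2}+\alpha_r)$. Here $\sigma$
exchanges $B^{n-1,s}$ with $B^{n,s}$, and $t^{n-1}_j$ with $t^n_{s-j}$; see~\cite[Section 6.2]{FOS}.

\section{Rigged configurations}
\label{section.rc}

A \textbf{string} is a pair $(\ell,\rho)$, consisting of a length $\ell>0$ and an integer \textbf{rigging} $\rho$.
An \textbf{array} $X$ assigns a finite multiset of strings to each node $a$. We pad each multiset with infinitely
many empty strings $(0,0)$. The lengths at node $a$ are the rows of a partition $\nu^{(a)}$, and the sequence $\nu$ of these
partitions is the \textbf{shape} of $X$. The weight of $X$ is $s\varpi_r-\sum_a|\nu^{(a)}|\alpha_a$, and its
\textbf{vacancy numbers} are
\[
 p_i^{(a)}=\chi(a=r)\min(i,s)-\sum_{b,j}(\alpha_a|\alpha_b)\min(i,\nu_j^{(b)}).
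\]
The set $\RCb(B^{r,s})$ of highest weight rigged configurations consists of the arrays in which all $p_i^{(a)}$ are
nonnegative and every string $(\ell,\rho)$ at node $a$ satisfies $0\le\rho\le p^{(a)}_\ell$.

\begin{definition}[\cite{S06}]\label{definition.f}
Among the strings of $X$ at node $a$ with the smallest rigging, select a longest one, say $(\ell,\rho)$. The array
$\ft_aX$ is obtained by replacing it by $(\ell+1,\rho-1)$ and, at each node $b$, subtracting $(\alpha_a|\alpha_b)$
from the rigging of every other string longer than $\ell$.

We put $f_aX=\ft_aX$ if no rigging of $\ft_aX$ exceeds its vacancy number, and $f_aX=0$ otherwise. The set
$\RC(B^{r,s})$ is generated from $\RCb(B^{r,s})$ by the operators $f_a$.
\end{definition}

This is the usual rule that the other strings keep their coriggings $p^{(b)}_i-\rho$, because $p_i^{(b)}$ drops by
$(\alpha_a|\alpha_b)\chi(i>\ell)$. The raising operator $e_a$ is the partial inverse of $f_a$, and it vanishes exactly
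when no rigging at node $a$ is negative.

\begin{theorem}[{\cite[Theorem 3.7]{S06}}]\label{theorem.schilling}
An element of $\RCb(B^{r,s})$ of weight $\Lambda$ is the highest weight element of a component of $\RC(B^{r,s})$
isomorphic to $B(\Lambda)$.
\end{theorem}

The \textbf{sum} of shapes, or of arrays, is formed at each node by adding lengths and riggings row by row.
For $r\le n-2$ and $z\in H$, and also for $z=-1$ when $r$ is odd, let $K_z$ be the shape that has at node $a$ a single
column of height
\[
 \max(\min(a,r)-z,\,0)\quad(a\le n-2),\qquad\qquad (r-z)/2\quad(a=n-1,n).
\]
For $z\in H$ this height is the coefficient of $\alpha_a$ in $\varpi_r-\varpi_z$.

The next result is due to Kleber~\cite{Kl}. We include his argument for a single rectangle.

\begin{proposition}\label{proposition.kleber}
For $r\le n-2$, the elements of $\RCb(B^{r,s})$ are the shapes $K_{x_1}+\cdots+K_{x_s}$ with $x_1\le\cdots\le x_s$
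in $H$ and all riggings zero. Their weights are $\varpi_{x_1}+\cdots+\varpi_{x_s}$. For $r=n-1,n$ the only element is
the empty array.
\end{proposition}

\begin{proof}
Let the coefficient of $\alpha_a$ in $\beta_i$ be the height of the $i$-th column of $\nu^{(a)}$, and put
$w_i=\chi(i\le s)\varpi_r-\beta_i$. Then $p_i^{(a)}=(w_1+\cdots+w_i|\alpha_a)$. For the listed arrays every $w_i$ is
dominant, so they lie in $\RCb(B^{r,s})$.

Conversely, take an element of $\RCb(B^{r,s})$. We show by induction on $i$ that $w_i$ is dominant and orthogonal to
every simple root occurring in $\beta_i$. If $\alpha_a$ does not occur in $\beta_i$, then
$(w_i|\alpha_a)\ge-(\beta_i|\alpha_a)\ge0$. If it does, it occurs in $\beta_1,\ldots,\beta_{i-1}$ too, so
$(w_i|\alpha_a)=p_i^{(a)}\ge0$. Hence $w_i$ is dominant. For $i>s$, and also when $\varpi_r$ is a spin weight, this
forces $\beta_i=0$. Otherwise $w_i$ is a dominant weight below $\varpi_r$, so $w_i=\varpi_{x_i}$ with $x_i\in H$, and
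$\beta_i$ involves only roots $\alpha_a$ with $a>x_i$. This completes the induction and determines the shape.
It also shows that the vacancy number of every string is zero, so all riggings vanish.
\end{proof}

By Theorem~\ref{theorem.schilling} and Proposition~\ref{proposition.kleber}, the $D_n$-crystals $B^{r,s}$ and
$\RC(B^{r,s})$ have the same multiplicity-free decomposition. So there is a unique isomorphism of $D_n$-crystals
\[
 \iota_0\colon B^{r,s}\longrightarrow\RC(B^{r,s}).
\]

\section{Affine crystal structure on rigged configurations}
\label{section.affine}

In this section we compute $\iota_0$ on the $\{2,\ldots,n\}$-highest elements and deduce that it respects $e_0$ and $f_0$.

\subsection{Shifted riggings}

Let $w$ be a weight and $\ell\ge0$. The array $X[w,\ell]$ is obtained from $X$ by adding, at each node $b$, the number
$(w|\alpha_b)$ to the rigging of every string longer than $\ell$. We call $\ell$ the \textbf{threshold}.

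\begin{lemma}\label{lemma.shift}
Let $(w|\alpha_a)=1$, and let $(\ell,\rho)$ be a string of $X$ whose rigging is smallest at node $a$. Obtain $X^+$ from
$X$ by replacing this string by $(\ell+1,\rho)$ and changing nothing else. Then
\[
 \ft_a\bigl(X[w,\ell]\bigr)=X^+[w-\alpha_a,\ell].
\]
\end{lemma}

\begin{proof}
In $X[w,\ell]$ all riggings at node $a$ are at least $\rho$, and those of strings longer than $\ell$ exceed $\rho$.
So $\ft_a$ selects $(\ell,\rho)$. Its new rigging is $\rho-1=\rho+(w-\alpha_a|\alpha_a)$. For every other string longer
than $\ell$, the shift $(w|\alpha_b)$ becomes $(w-\alpha_a|\alpha_b)$.
\end{proof}

\subsection{The rigged configuration of a $\pm$-diagram}

In this subsection $r\le n-2$. Let $T_z$ be the shape with one box at each node $a\le z$ and nothing elsewhere. It is
empty for $z\le0$. The following definition condenses the rules (A)--(D) of~\cite[Section 4.1]{OSS13}.

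\begin{definition}\label{definition.gammarc}
To a column of height $x$ we attach an array of the following shape.
\[
\begin{array}{c|c|c|c}
 +_x&\circ_x&\pm_x&-_x\\ \hline
 \rule{0pt}{12pt}K_x&K_x+T_x&K_{x-2}+T_{x-2}&K_{x-2}+T_{x-2}+T_{x-1}
\end{array}
\]
Its riggings are zero, with two exceptions.
\begin{enumerate}
\item[(R1)] If $x\ge1$, the rigging of each string at node $1$ is minus its length.
\item[(R2)] For $\circ_x$ with $x<r$, the first row at node $x+1$ has rigging $1$.
\end{enumerate}
For a $\pm$-diagram $P$, the array $\gammarc(P)$ is the sum of the arrays of its $s$ columns.
\end{definition}

Consider any such sum. Let $\ell_a=\nu^{(a)}_1$, and let $c_+(x)$ and $c_-(x)$ count the columns $+_x$ and $-_x$. Then
\begin{gather}
 \ell_{a+1}-\ell_a=c_+(a)-c_-(a+1)\quad(1\le a<r),\label{equation.first}\\
 \nu_2^{(a+1)}\le\ell_a\quad(1\le a<r),\qquad\qquad \ell_b\le\ell_r\quad(b>r).\label{equation.second}
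\end{gather}
Indeed, at a node $a\le r$ the first rows of $K_z$ and $T_z$ have lengths $\chi(a>z)$ and $\chi(a\le z)$. So
$K_z+T_z$ contributes nothing to~\eqref{equation.first}, and only the $K_x$ of $+_x$ and the $T_{x-1}$ of $-_x$ remain.
The inequalities~\eqref{equation.second} hold for each $K_z$ and each $T_z$, hence for sums.

\begin{proposition}\label{proposition.main}
For every $\pm$-diagram $P$ we have $\iota_0(\gamma(P))=\gammarc(P)$.
\end{proposition}

\begin{proof}
If all columns of $P$ are of the form $+_x$, this is Proposition~\ref{proposition.kleber}. Otherwise take $P'$, $h$ and
the word from Section~\ref{section.pm}. By induction $X=\gammarc(P')$ equals $\iota_0(\gamma(P'))$. Since
$\gamma(P)\ne0$, we obtain $\iota_0(\gamma(P))$ by applying the word to $X$ with $\ft_a$ in place of $f_a$.
Below, $\ell_a$ and $c_+,c_-$ refer to $X$ and $P'$.

By the choice of $h$, the diagram $P'$ has no column $\circ_a$ or $-_{a+1}$ with $a<h$, and none at all in Case 2.
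So $\ell_1\le\cdots\le\ell_h$ by~\eqref{equation.first}, and the riggings of $X$ vanish at every node $a\ge2$ that occurs
in the word. At node $1$, every longest string has the smallest rigging. For odd $r$ this follows from (R1), and for even
$r$ there is at most one nonempty string there, with rigging at most $0$.

\smallskip
\noindent\textbf{The new boxes.}
The shape of $\gammarc(P)$ arises from that of $X$ by adding one box at node $a$ for each letter $f_a$ of the word.
\emph{These boxes go into distinct rows of length $\ell_{\min(a,h)}$, which include the first row when $a\le h$.}

In Case 1 this is clear, because we add $T_h$. In Case 2 we replace $K_h$ by $K_{h-2}+T_{h-2}$. This adds one box to the
first row at each node $a<h$, two boxes at each node $h\le a\le n-2$, and one box at each of $n-1$ and $n$. A row that
gains a box at a node $a\ge h$ is nonempty in $K_z$ exactly when $z<h$, and no summand $T_z$ of $X$ reaches that node.
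So all these rows have the same length in $X$, and one of them is the first row at node $h$.

\smallskip
\noindent\textbf{The start of the path.}
With $w_0$ as in~\eqref{equation.w0}, put $Y=X[-w_0,\ell_h]$, so that $X=Y[w_0,\ell_h]$.
\emph{Then $Y$ is $X$ with the rigging \textup{(R2)} of the changed column of $P$ added, if it has one.}

In Case 2, $w_0$ pairs nontrivially only with $\alpha_h$ and, if $h>1$, with $\alpha_{h-1}$. No string at these nodes is
longer than $\ell_h$, so $Y=X$. In Case 1 the nodes concerned are $h$, $h+1$, and also $n$ if $h=n-2$.
By~\eqref{equation.second}, only the first row at node $h+1$ can be longer than $\ell_h$, and only if $h<r$.
By~\eqref{equation.first} it is longer exactly when $c_+(h)>c_-(h+1)$. As all column heights have the same parity,
this happens exactly when the changed column is $+_h$ in $P'$, that is, $\circ_h$ in $P$. Its rigging then rises by $1$.

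\smallskip
\noindent\textbf{The path.}
Starting from $Y[w_0,\ell_h]$, apply Lemma~\ref{lemma.shift} once for each letter $f_a$, with threshold
$\ell_{\min(a,h)}$, to the row that is to receive the corresponding box. The unshifted riggings never change, and at the
nodes of the word they are those of $X$. So this row has the smallest rigging at its node, as the lemma requires.

We must only check that the threshold may be lowered from $\ell_{a+1}$ to $\ell_a$ before a letter $f_a$ with $a<h$.
At that moment the weight is $-\ep_{a+1}$, which pairs nontrivially only with $\alpha_a$ and $\alpha_{a+1}$. At node $a$
all lengths are at most $\ell_a$. At node $a+1$ the rows that gained a box have length $\ell_{a+1}+1$. They include the
first row, so the others have length at most $\ell_a$ by~\eqref{equation.second}. Thus no length at either node lies in
the interval $(\ell_a,\ell_{a+1}]$, and both thresholds give the same array.

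\smallskip
\noindent\textbf{The end of the path.}
We arrive at $Z[-\ep_1,\ell_1]$, where $Z$ has the shape of $\gammarc(P)$ and the riggings of $Y$. This last shift
subtracts $1$ from the rigging of each row at node $1$ that gained a box, which is what (R1) prescribes.
Hence the result is $\gammarc(P)$.
\end{proof}

\begin{example}
Let $n=5$ and $r=s=3$. Let $P$ have columns $\pm_3,+_1,\pm_1$. We are in Case 2 with $h=3$, and $P'$ has columns
$+_3,+_1,\pm_1$. The table lists the row lengths at each node, with nonzero riggings as subscripts.
\[
\begin{array}{c|l|l|l|l|l|c}
 &a=1&a=2&a=3&a=4&a=5&[w,\ell]\\ \hline
 \gammarc(P')&1_{-1},1_{-1}&2,1,1&2,2,1,1&2,1&2,1&[\ep_3,2]\\
 f_3&1_{-1},1_{-1}&2,1,1&3_{-1},2,1,1&2,1&2,1&[\ep_4,2]\\
 f_5&1_{-1},1_{-1}&2,1,1&3,2,1,1&2,1&3_{-1},1&[-\ep_5,2]\\
 f_4&1_{-1},1_{-1}&2,1,1&3_{1},2,1,1&3_{-1},1&3_{-1},1&[-\ep_4,2]\\
 f_3&1_{-1},1_{-1}&2,1,1&3_{-1},3_{-1},1,1&3,1&3,1&[-\ep_3,2]\\
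 f_2&1_{-1},1_{-1}&3_{-1},1,1&3,3,1,1&3,1&3,1&[-\ep_2,2]\\
 f_1&2_{-2},1_{-1}&3,1,1&3,3,1,1&3,1&3,1&[-\ep_1,1]
\end{array}
\]
The last line is $\gammarc(P)$. Removing the shift in the last column from any line leaves the riggings of the first line.
\end{example}

\subsection{The affine isomorphism}

For $r=n-1,n$ and $0\le j\le s$, let $R^r_j$ be the array with the string $(j,-j)$ at node $1$, the string $(j,0)$ at
each of the nodes $2,\ldots,n-2,r$, and no other nonempty string.

\begin{proposition}\label{proposition.spin}
For $r=n-1,n$ we have $\iota_0(t^r_j)=R^r_j$.
\end{proposition}

\begin{proof}
Apply $f_1^jf_2^j\cdots f_{n-2}^jf_r^j$ to the empty array. Each power $f_a^j$ acts on an element whose weight pairs
with $\alpha_a$ to at least $j$, so the result is nonzero. By Definition~\ref{definition.f}, each power creates a
string $(j,-j)$ and raises the rigging of the previously created string to $0$. So $R^r_j\in\RC(B^{r,s})$. It has no
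negative rigging outside node $1$, hence is $\{2,\ldots,n\}$-highest, and it has the weight of $t^r_j$.
\end{proof}

\begin{definition}[\cite{OSS13}]\label{definition.sigmarc}
The map $\sigmarc$ commutes with $e_a,f_a$ for $a\ge2$. For $r\le n-2$ it sends $\gammarc(P)$ to
$\gammarc(\mathfrak S(P))$. For the spin nodes it exchanges $R^{n-1}_j\in\RC(B^{n-1,s})$ with
$R^n_{s-j}\in\RC(B^{n,s})$.
\end{definition}

\begin{theorem}[\cite{OSS13}]\label{theorem.main}
Let $1\le r\le n$ and $s\ge1$. The map $\sigmarc$ is well defined. If $\RC(B^{r,s})$ is equipped with the operators
\[
 e_0=\sigmarc\circ e_1\circ\sigmarc,\qquad f_0=\sigmarc\circ f_1\circ\sigmarc,
\]
then $\iota_0\colon B^{r,s}\to\RC(B^{r,s})$ is an isomorphism of affine crystals of type $D_n^{(1)}$.
\end{theorem}

\begin{proof}
By Propositions~\ref{proposition.main} and~\ref{proposition.spin}, the arrays $\gammarc(P)$, respectively $R^r_j$, list
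each $\{2,\ldots,n\}$-highest element of $\RC(B^{r,s})$ exactly once. By the same propositions and
Section~\ref{section.sigma}, the map $\iota_0\circ\sigma\circ\iota_0^{-1}$ takes on them the values prescribed in
Definition~\ref{definition.sigmarc}. It commutes with $e_a,f_a$ for $a\ge2$, and such a map is determined by these values.
So $\sigmarc$ is well defined and equals $\iota_0\circ\sigma\circ\iota_0^{-1}$. Since $\iota_0$ commutes with $e_1$ and
$f_1$, equation~\eqref{equation.affine} shows that it commutes with $e_0$ and $f_0$.
\end{proof}

\end{document}
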